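# Curvature before speed: a short proof of the Ding–Li theorem on anisotropic expanding flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Li proved long-time existence and convergence for convex hypersurfaces moving with normal velocity $(G(\nu,X)F^\beta-1)\langle X,\nu\rangle$, where $F$ is an inverse concave function of the principal radii. We give a shorter proof of their full theorem. A barrier that scales like a length bounds the curvature directly from the $C^0$ estimate. No lower speed estimate is needed, and the upper one takes a few lines. The same computation settles the Gauss curvature case, and it uses no second derivatives of $F$.

## 1. Introduction

### The theorem

Let $n\ge2$, $\beta>0$ and $\Gamma=(0,\infty)^n$. Let $F:\Gamma\to(0,\infty)$ be a symmetric $C^2$ function, and put $f(\kappa)=1/F(\kappa_1^{-1},\dots,\kappa_n^{-1})$. We assume:

**(F)** $F$ is homogeneous of degree one, $\partial_kF>0$ for all $k$, and $F(1,\dots,1)=1$. The function $f$ is concave and extends continuously by zero to $\partial\Gamma$.

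We apply $F$ and $f$ to positive definite matrices through their eigenvalues.

Let $G(x,Y)$ be smooth and positive on $\{(x,Y)\in\mathbb S^n\times\mathbb R^{n+1}:\langle x,Y\rangle>0\}$, and set
$$\psi(x,Y)=\big(\langle x,Y\rangle\,G(x,Y)\big)^{1/(1+\beta)}.$$
Write $D$ for the covariant derivative on $\mathbb S^n$. The conditions on $G$ are:

**(i)** $\displaystyle\limsup_{s\to\infty}\ \max_x\,s^\beta G(x,sx)<1<\liminf_{s\to0^+}\ \min_x\,s^\beta G(x,sx)$.

**(ii)** $D_x^2\psi+\psi I>0$, where the derivatives are taken with $Y$ fixed.

A closed uniformly convex hypersurface enclosing the origin is described by its support function $u>0$. The point with outer normal $x$ is $X=ux+Du$. The principal radii $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $b=D^2u+uI>0$. Motion with normal velocity $(GF^\beta-1)u$ is equivalent to
$$u_t=S-u,\qquad S:=\psi(x,X)^{1+\beta}F(b)^\beta. \tag{1}$$
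Call $u(x,t)$ *admissible* if it is continuous, is $C^{2,1}$ for $t>0$, and $u$ and the $\lambda_k$ lie between positive constants on compact time intervals.

**Theorem** (Ding–Li [8, Theorem 1.2]). *Assume (F) and (i). Assume also either (ii) or $F=(\lambda_1\cdots\lambda_n)^{1/n}$. Let $u_0$ be the support function of a smooth, closed, uniformly convex hypersurface $M_0$ enclosing the origin.*

*(a) Equation (1) has a unique admissible solution on $\mathbb S^n\times[0,\infty)$ with initial value $u_0$. It is smooth if $F$ is smooth.*

*(b) Suppose that $GF^\beta\ge1$ on $M_0$, or that $GF^\beta\le1$ on $M_0$. Then $u(\cdot,t)$ converges as $t\to\infty$ to a positive, uniformly convex solution of $G(x,X)F(b)^\beta=1$. The convergence is in $C^2$, and in $C^\infty$ if $F$ is smooth.*

The statement in [8] asserts convergence along a subsequence. It assumes only $F\in C^2$, but its $C^\infty$ assertions tacitly require smooth $F$: by (1), a smooth solution makes $F(b)$ smooth, and for $F\in C^2$ this can fail already at $t=0$. We treat both regularity classes.

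### Previous work

Urbas [15] studied expanding flows by inverse concave functions. Anisotropic flows related to (1) were studied by Ivaki [9], Bryan–Ivaki–Scheuer [3, 4] and Chen–Li [7]. The only proof of the theorem in this generality that I know is the one in [8]. After the $C^0$ bound, it uses four estimates:

1. A lower bound for $F$, from the test function $\log(uGF^\beta)-A|X|^2/2$.
2. An upper bound for $F$, from the test function $GF^\beta/(1-\varepsilon|X|^2/2)$.
3. Under (ii), a lower bound for $u\lambda_1$. This uses the first two estimates, the evolution equation of $b^{-1}$, and Urbas's inequality for the second derivatives of $F$ as a matrix function.
4. In the Gauss curvature case, a separate curvature estimate, quoted without proof from [7].

The recent papers [11, 13] on related flows also bound the speed on both sides before bounding the curvature.

### What is new

The contribution is the proof, which rests on two observations.

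* **A barrier with the right scaling.** We compare $\lambda_1$ with $\varepsilon|X|^{N+1}/u^N$. Both scale like a length, so the dilation term $-u$ in (1) cancels at a contact point. The speed $S$ then divides out of the resulting inequality, and its size is irrelevant. This removes estimate 1. With the curvature bound already known, estimate 2 takes a few lines.
* **Interlacing.** At the contact point, Cauchy interlacing bounds $S$ from below by a convex function of $n+1$ smooth scalar functions. The tangent plane inequality then replaces the second-order calculus of matrix functions.

Estimates 3 and 4 become the cases $N=1$ and $N$ large of a single inequality, (11) below. The resulting lower bound for $\lambda_1$ does not depend on $F$.

Several ingredients are borrowed. The weight $1/u$ appears in [8]. Touching the least eigenvalue from below and tilting its eigenvector are techniques from [1, 2, 5]. Treating that eigenvalue separately from the remaining block is in the spirit of constant rank theorems [6]. The quotient in Section 4 is a version of Tso's trick [14]. In the Gauss curvature case, the estimate of [7] already needs no speed bounds.

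### Standard results used

We use the linear maximum principle, interior Schauder estimates, and short-time existence for smooth strictly parabolic equations on a closed manifold. We also use the Evans–Krylov estimate with Hölder coefficients [10, 16]:

**(EK)** Let $v\in C^{2,1}$ be a bounded solution of $v_t=\sup_A\big(p_A^{ij}(y,t)\,\partial_{ij}v+q_A(y,t)\big)$ in a parabolic cylinder. Suppose that, uniformly in $A$, the matrices $p_A$ are uniformly elliptic and $p_A,q_A$ are bounded in a fixed parabolic Hölder norm. Then $v$ satisfies a $C^{2+\alpha,1+\alpha/2}$ bound on the cylinder of half the size. The exponent $\alpha\in(0,1)$ and the bound depend only on these data, the dimension, the size of the cylinder and $\sup|v|$.

From linear algebra [12] we use two facts about a symmetric matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$.

* (Cauchy) If a principal submatrix of order $n-1$ has eigenvalues $\mu_2\le\dots\le\mu_n$, then $\mu_k\le\lambda_k$.
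* (Schur) The diagonal is a convex combination of permutations of $(\lambda_1,\dots,\lambda_n)$.

Since $f$ is symmetric and concave, the second fact gives
$$f(A)\le f(A_{11},\dots,A_{nn})\qquad\text{for }A>0. \tag{2}$$
Thus $f(A)$ is the minimum of the right side over all orthonormal bases, so it is concave in $A$.

## 2. Comparison and linearization

Until the last paragraph of the paper's proof, $F$ is smooth and $u$ is the maximal smooth admissible solution, defined on $[0,T)$.

The conditions $u>0$, $b>0$ are convex. So the difference of an admissible subsolution and an admissible supersolution of (1) satisfies a linear parabolic inequality, with coefficients bounded on compact time intervals. Hence the comparison principle holds and admissible solutions are unique. This needs only $F\in C^1$.

By (i), choose $0<r<\min u_0$ and $R>\max u_0$ with $r^\beta G(x,rx)>1>R^\beta G(x,Rx)$ for all $x$. The constants $r$ and $R$ are a subsolution and a supersolution. Since $|X|\le\max u$, we obtain
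$$r\le u\le|X|\le R. \tag{3}$$
In particular $|Du|\le R$, and $(x,X)$ stays in a fixed compact subset of the domain of $\psi$. The constants $c,C>0$, and those implicit in $O(\cdot)$, will depend only on $n,\beta,G,u_0$.

Subscripts on $u,X,S$, and later on $\phi,Z$, denote covariant derivatives in an orthonormal frame $e_1,\dots,e_n$. We recall the standard identities on $\mathbb S^n$. The tensor $b_{ij;k}$ is totally symmetric, and
$$X_i=\sum_kb_{ik}e_k,\qquad X_{ij}=\sum_kb_{ij;k}e_k-b_{ij}x,\qquad b_{kk;11}=b_{11;kk}+b_{kk}-b_{11}. \tag{4}$$

Regard $S$ as a function of $(x,X,b)$. Put $a^{ij}=\partial S/\partial b_{ij}$, $\tau=\operatorname{tr}a$, and
$$B=\partial S/\partial X=(1+\beta)S\,\nabla_Y\psi/\psi=O(S).$$
Where $b$ is diagonal, so is $a$, with entries $a_k=\beta S\,\partial_kF/F>0$. With $\partial_kf$ evaluated at $(\lambda_1^{-1},\dots,\lambda_n^{-1})$, we have
$$\sum_ka_k\lambda_k=\beta S,\qquad a_k\lambda_k^2=\beta SF\,\partial_kf,\qquad\sum_ka_k\lambda_k^2\ge\beta SF. \tag{5}$$
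The inequality holds because concavity and homogeneity give $1=f(1,\dots,1)\le\sum_k\partial_kf$.

Define $\mathcal Lz=z_t-a^{ij}z_{ij}-\sum_k\langle B,e_k\rangle z_k$, acting componentwise on vector-valued functions. Then
$$\mathcal Lu=(\tau-1)u+O(S),\qquad\mathcal Lu_t=(\tau-1+\langle B,x\rangle)u_t,\qquad\mathcal LX=-X+O(S). \tag{6}$$
The first formula follows from $a^{ij}u_{ij}=\beta S-\tau u$. The second is the time derivative of (1). For the third, $X_t=Sx+DS-X$, while (4) and the symmetry of $b$ give
$$DS=\sum_k\big(a^{ij}b_{ij;k}+\langle B,X_k\rangle\big)e_k+O(S)=a^{ij}X_{ij}+\sum_k\langle B,e_k\rangle X_k+O(S).$$

## 3. The curvature bound

Fix a time. Suppose that a smooth function $\phi>0$ satisfies $b\ge\phi I$, with $\lambda_1=\phi$ at a point $x_0$. Choose a frame at $x_0$ in which $b=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, and extend it by parallel transport along geodesics from $x_0$.

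Let $\gamma$ be the geodesic from $x_0$ in direction $e_1$. Primes denote derivatives along $\gamma$ at $x_0$. Let $\tilde b=(b_{kl})_{k,l\ge2}$, and define smooth functions on $\gamma$ by
$$w_1=1/\phi,\qquad w_k=(\tilde b^{-1})_{kk}\quad(k\ge2).$$

**Lemma.** *Along $\gamma$ we have $F(b)\ge1/f(w_1,\dots,w_n)$, with equality at $x_0$. At $x_0$ we have $b_{11;k}=\phi_k$ for all $k$, and*
$$-\lambda_1^2w_1''=\phi_{11}-2\phi_1^2/\phi,\qquad-\lambda_k^2w_k''\ge\phi_{kk}+\lambda_k-\phi\quad(k\ge2). \tag{7}$$

*Proof.* Let $\mu_2\le\dots\le\mu_n$ be the eigenvalues of $\tilde b$. We have $\lambda_1\ge\phi$ and $\lambda_k\ge\mu_k$, and $f$ is increasing. Applying (2) to $\phi^{-1}\oplus\tilde b^{-1}$ gives
$$1/F(b)\le f(\phi^{-1},\mu_2^{-1},\dots,\mu_n^{-1})\le f(w).$$
At $x_0$ we have $w_k=1/\lambda_k$, so equality holds.

Now fix $k$ and put $\eta=-\sum_{l\ge2}\lambda_l^{-1}b_{1l;k}(x_0)\,e_l$. Along the geodesic in direction $e_k$, with arclength $s$, the function $(b-\phi I)(e_1+s\eta,e_1+s\eta)$ is nonnegative and vanishes at $s=0$. Its first derivative gives $b_{11;k}=\phi_k$. Its second derivative gives
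$$0\le b_{11;kk}-\phi_{kk}+4\sum_{l\ge2}b_{1l;k}\eta_l+2\sum_{l\ge2}(\lambda_l-\phi)\eta_l^2\le b_{11;kk}-\phi_{kk}-2\sum_{l\ge2}\frac{b_{1l;k}^2}{\lambda_l}.$$
For $k\ge2$, differentiating $\tilde b^{-1}$ twice and using (4) therefore yields
$$-\lambda_k^2w_k''=b_{kk;11}-2\sum_{l\ge2}\frac{b_{kl;1}^2}{\lambda_l}\ge\phi_{kk}+\lambda_k-\phi.$$
The formula for $w_1''$ is immediate. ∎

**Proposition.** *We have $b\ge cI$ on $\mathbb S^n\times[0,T)$.*

*Proof.* Let $N\ge1$ be a constant to be chosen, and put
$$\phi=\varepsilon\,\Theta(Z),\qquad Z=(X,u),\qquad\Theta(Y,z)=|Y|^{N+1}z^{-N}.$$
The function $\Theta$ is homogeneous of degree one. It is convex on $\{z>0\}$, being the perspective $z\,|Y/z|^{N+1}$ of a convex function. By (3),
$$\varepsilon r\le\phi\le\varepsilon R^{N+1}r^{-N}.$$

Take $\varepsilon>0$ so small that $\phi\le1$, and that $b>\phi I$ at $t=0$. Suppose that $b>\phi I$ first fails at $(x_0,t_0)$. We show that $\phi(x_0,t_0)$ then has a positive lower bound independent of $\varepsilon$. This is impossible for small $\varepsilon$, so the proposition will follow.

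We work at $(x_0,t_0)$, in the setting of the Lemma. Constants that also depend on $N$ carry a subscript $N$.

*Upper bound for $\mathcal L\phi$.* The chain rule gives
$$\mathcal L\phi=\varepsilon\,d\Theta(\mathcal LZ)-\varepsilon\sum_ka_k\,d^2\Theta(Z_k,Z_k).$$
By (6), $\mathcal LZ=-Z+(0,\tau u)+O(S)$. So the first term equals $-\phi-N\tau\phi+O_N(S\phi)$.

By convexity we may discard the terms with $k\ge2$. For $k=1$ we have $Z_1=(\phi e_1,u_1)=(0,u_1)+O(\phi)$. Hence $\phi_1=-N\phi\,u_1/u+O_N(\phi^2)$, and
$$\varepsilon\,d^2\Theta(Z_1,Z_1)=N(N+1)\phi\,\frac{u_1^2}{u^2}+O_N(\phi^2)=\Big(1+\frac1N\Big)\frac{\phi_1^2}{\phi}+O_N(\phi^2).$$
Write $J=a_1\phi_1^2/\phi\ge0$. Since $a_1\phi\le\beta S$ by (5), we get
$$\mathcal L\phi\le-\phi-N\tau\phi-\big(1+\tfrac1N\big)J+C_NS\phi. \tag{8}$$

*Lower bound for $\mathcal L\phi$.* Put $\Sigma(p,w)=p^{1+\beta}f(w)^{-\beta}$, and regard $\psi=\psi(x,X)$ as a function on $\gamma$. By the Lemma,
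$$S\ge\Sigma(\psi,w)\ \text{ along }\gamma,\quad\text{with equality at }x_0. \tag{9}$$
Let $E=d\Sigma(\psi'',w'')$. By (5),
$$E=(1+\beta)S\,\frac{\psi''}{\psi}-\sum_ka_k\lambda_k^2w_k''.$$
By (4) and the Lemma, $X'=\phi e_1$ and $X''=D\phi-\phi x$. Thus
$$\psi'=O(1),\qquad\psi''=D_x^2\psi(e_1,e_1)+\langle\nabla_Y\psi,D\phi\rangle+O(\phi).$$
Set $\theta=(1+\beta)\big(D_x^2\psi(e_1,e_1)+\psi\big)/\psi$. Using (7) and $\sum_{k\ge2}a_k(\lambda_k-\phi)=\beta S-\tau\phi$, we find
$$E+S\ge\theta S+\sum_ka_k\phi_{kk}+\langle B,D\phi\rangle-\tau\phi-2J-CS\phi.$$
Since $t_0$ is the first contact time, $\phi_t\ge\partial_tb_{11}=S''+S-\phi$. Therefore
$$\mathcal L\phi\ge-\phi-\tau\phi-2J+\theta S+(S''-E)-CS\phi. \tag{10}$$

The terms $-\phi$ in (8) and (10) cancel, leaving
$$\boxed{\ \theta S+(N-1)\tau\phi+(S''-E)-\big(1-\tfrac1N\big)J\le C_NS\phi.\ } \tag{11}$$

*The case where (ii) holds.* Take $N=1$. The function $\Sigma$ is convex, because $f$ is concave and $p^{1+\beta}q^{-\beta}$ is convex in $(p,q)$ and decreasing in $q$. So (9) remains true with $\Sigma$ replaced by its tangent plane at $(\psi,w)(x_0)$. Taking second derivatives gives $S''\ge E$. By (ii) and compactness, $\theta\ge c$. Dividing (11) by $S$ gives $c\le C\phi$, as required.

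*The case $F=(\lambda_1\cdots\lambda_n)^{1/n}$.* Here $a_k\lambda_k=\beta S/n$, and
$$\log\Sigma(\psi,w)=(1+\beta)\log\psi-\frac\beta n\sum_k\log w_k.$$
Taking logarithms in (9) gives
$$S''\ge S(\log S)''\ge E-(1+\beta)S\Big(\frac{\psi'}{\psi}\Big)^2+\frac{\beta S}{n}\sum_k\Big(\frac{w_k'}{w_k}\Big)^2\ge E-CS+J,$$
since the term with $k=1$ equals $J$. Also $\theta\ge-C$ and $\tau\phi\ge a_1\lambda_1=\beta S/n$. Dividing (11) by $S$ gives
$$(N-1)\beta/n-C\le C_N\phi,$$
with $C$ independent of $N$. Choose $N$ so that the left side is at least $1$. ∎

## 4. The upper bound for the radii

By the Proposition and (5), $\tau\le\beta S/\lambda_1\le CS$. So (6) gives $\mathcal Lu_t\le CSu_t$ wherever $u_t>0$. The function $\chi=2R^2-|X|^2$ lies in $[R^2,2R^2]$, and by (4)–(6),
$$\mathcal L\chi=-2\langle X,\mathcal LX\rangle+2\sum_ka_k\lambda_k^2\ge(2\beta F-C)S.$$

Let $t_1<T$, and let $m$ be the maximum of $u_t/\chi$ on $\mathbb S^n\times[0,t_1]$. If $m$ is positive and is attained at a positive time, then at that point
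$$0\le\mathcal L(u_t-m\chi)\le mS\,(C-2\beta F).$$
So $F\le C$ there, and (1) gives $m\le C$. In every case $u_t\le C$ on $\mathbb S^n\times[0,T)$, and hence $F(b)\le C$.

The vector $(\lambda_1^{-1},\dots,\lambda_n^{-1})$ therefore lies in $\{\kappa\in[0,C]^n:f(\kappa)\ge1/C\}$. This is a compact subset of $\Gamma$, since $f=0$ on $\partial\Gamma$. Thus, for a constant $\Lambda$ independent of $T$,
$$\Lambda^{-1}I\le b\le\Lambda I,\qquad|u_t|\le\Lambda. \tag{12}$$

## 5. Proof of the theorem

**Regularity and long-time existence.** Write the hypersurfaces as radial graphs $v(\xi,t)\,\xi$, with $\xi\in\mathbb S^n$. Put $\omega=\sqrt{v^2+|Dv|^2}$ and $g=v^2I+Dv\otimes Dv$. The normal, the support function and the Weingarten matrix are
$$\nu=\frac{v\xi-Dv}{\omega},\qquad u=\frac{v^2}{\omega},\qquad W=\frac1\omega\,g^{-1/2}\big(v^2I+2Dv\otimes Dv-vD^2v\big)g^{-1/2}.$$
The flow becomes
$$v_t=v\,G(\nu,v\xi)\,f(W)^{-\beta}-v. \tag{13}$$
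By (3) and (12), the quantities $v$, $1/v$, $Dv$, $D^2v$ and $v_t$ are bounded. By interpolation, $Dv$ is also uniformly $\frac12$-Hölder in time.

The function $f^{-\beta}$ is convex on positive definite matrices. On the compact set $\{\Lambda^{-1}I\le W\le\Lambda I\}$, it is therefore the supremum of its tangent planes at points of that set. The gradients of these planes are bounded and uniformly negative definite. Since $W$ is affine in $D^2v$, equation (13) has the form required by (EK) in local coordinates, once $v$ and $Dv$ are absorbed into the coefficients.

So for each $\delta>0$, the function $v$ is bounded in $C^{2+\alpha,1+\alpha/2}$ on $\mathbb S^n\times[\delta,T)$, independently of $T$. Schauder estimates then bound all higher derivatives. These bounds pass to $u$, because by (3) and (12) the map $\xi\mapsto\nu$ is a diffeomorphism whose differential and inverse differential are uniformly bounded.

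If $T$ were finite, $u$ would have a smooth, positive, uniformly convex limit at time $T$, and the solution could be continued. Hence $T=\infty$. This proves (a) for smooth $F$.

**Convergence.** If $GF^\beta\ge1$ on $M_0$, then $u_0$ is a stationary subsolution of (1). Comparison gives $u(\cdot,h)\ge u_0$ for all $h>0$, and then $u(\cdot,t+h)\ge u(\cdot,t)$. If $GF^\beta\le1$ on $M_0$, the inequalities are reversed.

In both cases $u$ is monotone in $t$ and bounded, so it has a pointwise limit $u_\infty$. By the uniform estimates, the convergence is in $C^\infty$, and $u_\infty$ is positive and uniformly convex. Then $u_t=S-u$ also converges, and its limit is zero because $u$ is bounded. So $GF^\beta=1$ for $u_\infty$. This proves (b) for smooth $F$.

**The case $F\in C^2$.** The Gauss curvature function is smooth, so we may assume (ii). Let $\zeta_j$ be a permutation-invariant mollifier on $\mathbb R^n$ supported in $\{|y|\le1/j\}$. Put
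$$f^{(j)}(\kappa)=c_j\int f(e^{y_1}\kappa_1,\dots,e^{y_n}\kappa_n)\,\zeta_j(y)\,dy,$$
with $c_j$ chosen so that $f^{(j)}(1,\dots,1)=1$. The corresponding functions $F^{(j)}$ are smooth and satisfy (F). Moreover $e^{-2}f\le f^{(j)}\le e^2f$, and $f^{(j)}\to f$ in $C^2_{\rm loc}(\Gamma)$.

It follows that (3) and (12) hold for the corresponding solutions, uniformly in $j$. So does the $C^{2+\alpha,1+\alpha/2}$ estimate, which used only positive upper and lower bounds for $f$ and $\partial_kf$ on a compact set. A subsequence therefore converges to an admissible solution of (1) with the same bounds. It attains the initial value because $|u_t|\le\Lambda$. Uniqueness was shown in Section 2, and the convergence argument applies with $C^2$ in place of $C^\infty$. ∎

## References

1. B. Andrews, *Pinching estimates and motion of hypersurfaces by curvature functions*, J. Reine Angew. Math. 608 (2007), 17–33.
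2. S. Brendle, K. Choi, P. Daskalopoulos, *Asymptotic behavior of flows by powers of the Gaussian curvature*, Acta Math. 219 (2017), 1–16.
3. P. Bryan, M. N. Ivaki, J. Scheuer, *Orlicz–Minkowski flows*, Calc. Var. Partial Differential Equations 60 (2021), article 41.
4. P. Bryan, M. N. Ivaki, J. Scheuer, *Parabolic approaches to curvature equations*, arXiv:2003.14384.
5. P. Bryan, M. N. Ivaki, J. Scheuer, *Constant rank theorems for curvature problems via a viscosity approach*, arXiv:2012.03867.
6. L. Caffarelli, P. Guan, X.-N. Ma, *A constant rank theorem for solutions of fully nonlinear elliptic equations*, Comm. Pure Appl. Math. 60 (2007), 1769–1791.
7. H. Chen, Q.-R. Li, *The $L_p$ dual Minkowski problem and related parabolic flows*, J. Funct. Anal. 281 (2021), 109139.
8. S. Ding, G. Li, *Anisotropic flows without global terms and dual Orlicz Christoffel–Minkowski type problem*, arXiv:2207.03114.
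9. M. N. Ivaki, *Deforming a hypersurface by principal radii of curvature and support function*, Calc. Var. Partial Differential Equations 58 (2019), article 1.
10. N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.
11. D. Ma, P. Wang, H. Zhu, *The capillary Orlicz–Christoffel–Minkowski flows*, arXiv:2611.18265.
12. A. W. Marshall, I. Olkin, B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed., Springer, 2011.
13. H. Sheng, W. Sheng, J. Yang, *Supercritical dual $k$-Minkowski flows with general prescribed data: a priori estimates and asymptotic convergence*, arXiv:2609.35241.
14. K. Tso, *Deforming a hypersurface by its Gauss–Kronecker curvature*, Comm. Pure Appl. Math. 38 (1985), 867–882.
15. J. Urbas, *An expansion of convex hypersurfaces*, J. Differential Geom. 33 (1991), 91–125.
16. L. Wang, *On the regularity theory of fully nonlinear parabolic equations: II*, Comm. Pure Appl. Math. 45 (1992), 141–178.
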